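\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nn}[1]{\|#1\|_2}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\bar K}

\title{Learning from Gaussian tests:\\ optimal rates for robust regression in every convex class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least-squares regression over a convex class, with heavy-tailed data and adversarial outliers, when the $L^2$ metric of the design is known up to a constant. For every class and every level of misspecification, this problem is no harder than its Gaussian version. If some estimator reaches accuracy $r$ with exponential confidence on Gaussian data, then a squared error of order
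\[
\max\Big(r^2,\ \sigma^2\,\frac{\text{number of outliers}}{\text{number of observations}}\Big)
\]
can be reached under an $L^1$--$L^2$ equivalence and a second moment condition on the noise. This is optimal class by class. It can be smaller by a power of the sample size than the known bounds based on Rademacher complexities or Gaussian mean widths. In well-specified models, $r$ is characterized by local entropy at all noise levels. We also show that knowledge of the metric cannot be dispensed with.
\end{abstract}

\noindent\textit{Keywords:} robust statistics, statistical learning, minimax rates, universality.

\section{Introduction}

Let $F$ be a convex class of functions and let $f^*$ minimize $P(Y-f(X))^2$ over $F$. We want to recover $f^*$ from $N$ observations. These may be heavy-tailed, and $K_o$ of them may have been replaced by an adversary. The regression function need not belong to $F$.

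Empirical risk minimization is unreliable in this situation. Lugosi and Mendelson \cite{LuM} replaced it by tournaments of median-of-means tests. Lecu\'e and Lerasle \cite{LL} related these tournaments to Le Cam's construction \cite{LC,Bir}, and added regularization and outliers. At noise level $\sigma$, and under an equivalence of $L^1$ and $L^2$ norms, their main result \cite[Theorem~3]{LL} gives a squared error of order $\max(r^2,\sigma^2K_o/N)$ with exponentially large probability. Here $r$ is a fixed point of local Rademacher complexities, as it is in the later refinements \cite{LL20,OR}. These complexities depend on the tails of the data, and $r$ can be much larger than the minimax rate for Gaussian data.

Two lines of work go further. Both assume that the $L^2$ metric is known up to a constant. The closest work is that of Bartl and Mendelson \cite{BM}. They replace Rademacher complexities by Gaussian mean widths together with a global entropy condition, for uncorrupted data satisfying an $L^4$--$L^2$ equivalence. The second line concerns well-specified models, where local entropy improves on widths \cite{Men,Ney}. Li and Neykov \cite{LN} obtain the local entropy rate with heavy-tailed noise and outliers, for bounded star-shaped classes whose increments satisfy a Bernstein condition on all moments. Neither line identifies the optimal rate for a general misspecified problem.

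Our main result, Theorem~\ref{thm:main}, shows that this rate is the Gaussian one. Any estimator that works for jointly Gaussian data can be converted into one with the same accuracy and confidence, up to constants, for heavy-tailed and corrupted data. No complexity parameter appears in the statement. An equivalence of this kind is not automatic. It fails for the estimation of an unrestricted mean in $\ell_p$ norms \cite{ACHLZ}, and for empirical restricted eigenvalues \cite{FXZT}.

The result has three complements. First, Theorem~\ref{thm:explicit} gives an explicit bound that interpolates between local entropy and Gaussian widths as the misspecification grows. It yields the regularized bounds of \cite{LL} with Gaussian widths in place of Rademacher complexities. Second, Theorem~\ref{thm:lower} gives matching lower bounds for well-specified models, including the low-noise regime. Third, Theorem~\ref{thm:metric} shows that Gaussian rates are out of reach when the metric is unknown, even under an $L^4$--$L^2$ equivalence. This hypothesis, which \cite[Theorem~3]{LL} does not make, is therefore unavoidable.

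\medskip\noindent\textbf{Example: sparse recovery.}
For an isotropic design in $\R^d$ the metric is known. In this case \cite[Theorem~5]{LL} recovers an approximately sparse vector at the minimax rate, provided the coordinates of $X$ have of order $\log d$ subgaussian moments and the noise has more than two moments. Both requirements can be removed.

\begin{Theorem}\label{thm:sparse}
Let the uncorrupted data be i.i.d., let $X\in\R^d$ be isotropic, let $t^*$ minimize $\E(Y-\inr{X,t})^2$ and put $\zeta=Y-\inr{X,t^*}$. Assume that $\E\zeta^2\le\sigma^2$ and that, for all $t$,
\[
\nn t\le\kappa\,\E|\inr{X,t}|,\qquad \E\zeta^2\inr{X,t}^2\le\sigma^2\nn t^2 .
\]
Put $K_s=c_1s\log(e^2d/s)$, where $c_1$ is an absolute constant. There is an estimator $\hat t$ with the following property. Suppose that $s\in[d]$ satisfies $K_o\le K_s\le c(\kappa)N$, and that $\norm{t^*-v}_1\le\sigma\sqrt{sK_s/N}$ for some $s$-sparse $v$. Then, with probability at least $1-2e^{-K_s}$,
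\[
\norm{\hat t-t^*}_q\le C(\kappa)\,\sigma s^{1/q}\sqrt{\frac{\log(ed/s)}N}\qquad\text{for all }1\le q\le2 .
\]
\end{Theorem}

The estimator does not use $s$. For exactly sparse vectors, rates under such weak moment conditions were obtained by Depersin \cite{Dep} through VC dimension.

The main tool is a second moment inequality (Lemma~\ref{lem:transfer}). It turns any test in the Gaussian sequence model into a multilinear statistic of the sample, and it replaces chaining. Hermite and $U$-statistic expansions are classical in functional estimation \cite{CL,ZLZ}, and the inequality is a fixed sample size relative of the fact that the second quantization of a contraction is a contraction \cite{Jan}. We have not seen it used to transfer tests.

Section~\ref{sec:setting} describes the setting and Section~\ref{sec:tests} the transfer of tests. Section~\ref{sec:construction} contains the assumptions and the estimators. The results are in Section~\ref{sec:results} and their proofs in Section~\ref{sec:proofs}.

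\paragraph{Notation} We write $[n]=\{1,\dots,n\}$, and $\xi$ for a standard Gaussian vector or process. A set is $u$-separated if its points are at mutual distances larger than $u$. Unless stated otherwise, constants depend only on the parameter $\kappa$ of Section~\ref{sec:assumptions}. The constants $c$ and $C$ may change from line to line.

\section{Setting}\label{sec:setting}

Let $E$ be a separable space of measurable functions on $\mathcal X$, with a known inner product $\inr{\cdot,\cdot}$, norm $\nn\cdot$ and closed balls $B_2(f,r)$. Bounded linear functionals on $E$ are identified with elements of its completion $\bar E$. The class $F\subset E$ is convex. After a translation, we assume that $0\in F$ and that $F$ spans $E$. Every element of $E$ is then a multiple of an element of $F-F$.

The uncorrupted pairs $(X_i,Y_i)_{i\in[N]}$ are independent, with laws $P_i$. They share an oracle $f^*\in F$, and we put $\zeta=Y-f^*(X)$. An adversary sees the whole sample and replaces at most $K_o$ pairs by arbitrary ones. Prior information, such as sparsity, is described by a known set $G\subset F$ containing $f^*$. This set need not be convex.

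\paragraph{Example: linear functionals} Take $F=\{\inr{\cdot,t}:t\in T\}$ with $T\subset\R^d$ convex. If the covariance of $X$ is within a constant factor of the identity, then $\nn\cdot$ can be taken to be the Euclidean norm of $t$.

\section{Learning from tests}\label{sec:tests}

\subsection{General principle}
Let $\cN$ be a finite set of candidates. For every pair at distance at least $u$, let a test declare one winner. Following \cite{LuM}, call a \emph{champion} a candidate that wins all its tests. If a candidate $f_0$ close to $f^*$ is a champion, then every champion is within $u$ of $f_0$. So only the tests involving $f_0$ have to be analysed. We shall design these tests in the Gaussian sequence model and then transfer them.

\subsection{Transfer of Gaussian tests}
Let $\varphi:\R^d\to\R$ be bounded and measurable, and put $\Phi(x)=\E\varphi(x+\xi)$. Writing $\partial_z$ for the derivative in direction $z$, define
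\[
T_\varphi(z_1,\dots,z_n)=\Big[\prod_{i=1}^n(1+\partial_{z_i})\,\Phi\Big](0).
\]
The map $\varphi\mapsto T_\varphi$ is linear, and $T_1=1$.

\begin{Lemma}\label{lem:transfer}
Let $Z_1,\dots,Z_n$ be independent random vectors in $\R^d$ with $\E\inr{Z_i,u}^2\le\nn u^2/(16n)$ for all $u$. Put $\theta=\sum_i\E Z_i$. Then
\[
\E\,T_\varphi(Z_1,\dots,Z_n)^2\le\sqrt2\;\E\,\varphi(\theta+\xi)^2 .
\]
\end{Lemma}

A \emph{Gaussian test} between $\Theta_0,\Theta_1\subset\R^d$, with noise $\nu$ and error $\eps$, is a function $\varphi:\R^d\to[0,1]$ such that $\E\varphi(\theta+\nu\xi)\le\eps$ on $\Theta_0$ and $\E\varphi(\theta+\nu\xi)\ge1-\eps$ on $\Theta_1$. For subsets of $\bar E$, we mean a Gaussian test between their projections on some finite-dimensional subspace $E_0\subset E$.

\begin{Lemma}\label{lem:robust}
Suppose that $\Theta_0,\Theta_1\subset\R^d$ admit a Gaussian test with noise $8\tau/\sqrt N$ and error $\eps$, and let $M\in[N]$. There is a decision rule $(\R^d)^N\to\{0,1\}$ with the following property. Let $V_1,\dots,V_N$ be independent with $\E\inr{V_i,u}^2\le\tau^2\nn u^2$ for all $u$, and let $\Theta_j$ contain the convex hull of their means. Then, with probability at least $1-6\cdot2^M\eps$, the rule returns $j$ on every $N$-tuple that differs from $(V_i)$ in fewer than $M/4$ positions.
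\end{Lemma}

\section{Construction of the estimators}\label{sec:construction}

\subsection{Main assumptions}\label{sec:assumptions}
Fix known parameters $\kappa\ge3$, $\sigma>0$ and $b\in[0,\kappa\sigma]$. The following are required for all $i\in[N]$, $h\in E$ and $f\in F$.

\begin{Assumption}\label{A1}
$\nn h/\kappa\le\norm h_{L^1_{P_i}}$ and $\norm h_{L^2_{P_i}}\le\kappa\nn h$.
\end{Assumption}
\begin{Assumption}\label{A2}
$\norm\zeta_{L^2_{P_i}}\le\sigma$ and $\norm{\zeta h}_{L^2_{P_i}}\le\kappa\sigma\nn h$.
\end{Assumption}
\begin{Assumption}\label{A3}
$P_i\zeta(f-f^*)\le0$ and $|P_i\zeta h|\le b\nn h$.
\end{Assumption}

The first half of Assumption~\ref{A3} says that $f^*$ minimizes the risk. The number $b$ measures misspecification. Well-specified models have $b=0$, while $b=\kappa\sigma$ imposes no restriction. By Cauchy--Schwarz, Assumption~\ref{A1} gives the small ball property
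\begin{equation}\label{eq:sb}
P_i\big(|h(X)|\ge\nn h/(2\kappa)\big)\ge p:=1/(4\kappa^4).
\end{equation}

\begin{Definition}
An estimator with values in $G$ is \emph{$(r,K)$-accurate on $G$} if $\nn{\hat f-f^*}\le r$ with probability at least $1-e^{-K}$, whenever $f^*\in G$, Assumptions~\ref{A1}--\ref{A3} hold and $K_o\le K$.
\end{Definition}

Our benchmark is the \emph{Gaussian model} with the same geometry. Fix an orthonormal basis $(e_l)$ of $\bar E$ contained in $E$. In this model $X=(X^l)_l$ is a sequence, and $f(X)=\sum_l\inr{f,e_l}X^l$. The pair $(X,Y)$ is centered and jointly Gaussian, the covariance of $X$ lies between $I$ and $2I$, $\E\zeta^2\le\sigma^2$, and Assumption~\ref{A3} holds for some $f^*\in F$. Since $\kappa\ge3$, these laws also satisfy Assumptions~\ref{A1} and~\ref{A2}.

\subsection{Complexity parameters}
The \emph{local entropy} $H(G,r)$ is the logarithm of the least $Q$ such that, for all $f\in G$ and $u\ge r$, the set $G\cap B_2(f,u)$ is covered by $Q$ balls of radius $u/2$ centered in $G$. By iteration, a $u$-separated subset of $G$, with $u\ge r$, has
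\begin{equation}\label{eq:count}
\text{at most }e^{(j+1)H(G,r)}\text{ points in }B_2(f,2^ju),\qquad f\in G,\ j\ge0 .
\end{equation}
Let $\ell^*(S)=\E\sup_{t\in S}\inr{\xi,t}$ be the Gaussian mean width. We need it only above the resolution $r^2/b$, so we put
\[
\omega(G,r)=\sup_{f\in G}\ \inf\big\{\ell^*(S):\ S\text{ is a finite $(r^2/b)$-net of }G\cap B_2(f,r)\big\},
\]
where a net is a subset of the set it approximates. Then $\omega(G,r)\le\sup_{f\in G}\ell^*(G\cap B_2(f,r))$. If $b\le r$, we may take $S=\{f\}$, so that $\omega(G,r)=0$.

Let $c_0=c_0(\kappa)\in(0,1)$ be the small constant fixed in Lemma~\ref{lem:loc}. We put $\bK=c_0N$ and assume $\bK\ge1$.

\begin{Definition}
Let $\Lambda=r\exp(e^{\bK})$. The set $G$ is \emph{tame at scale $r$} if, for every $R$, each point of $G\cap B_2(0,R)$ is within $\Lambda$ of a set $\mathcal V_R$ that is a union of at most $e^{\bK}$ subspaces of $E$ of dimension at most $2\bK$.
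\end{Definition}

Subsets of $B_2(0,\Lambda)$ are tame. So is $F$ itself as soon as $H(F,r)\le\bK$ (Lemma~\ref{lem:tame}).

\subsection{The estimators}\label{sec:estimators}
Fix $r>0$ and $K\in[1,\bK]$, and put
\begin{gather*}
r_K=\max\big(r,\sigma\sqrt{K/N}\big),\qquad \nu=24\kappa\sigma/\sqrt N,\\
\beta=12\kappa^3,\qquad A_0=4\beta^2,\qquad \gamma=\frac{p}{8\kappa^2(A_0+1)},\qquad A_1=\frac{72\kappa^4}{\gamma^2}.
\end{gather*}
A further constant $A\ge A_1$ is chosen in Proposition~\ref{prop:engine}. Any step below that is undefined returns an arbitrary point of $G$.

\paragraph{Localization} This step combines a quantile of the residuals, as in \cite{Rou}, with successive nets, as in \cite{LC,Ney}. On the observed data, let
\[
D(f)=\inf\{u\ge0:\ |Y_i-f(X_i)|>u\text{ for at most $pN/2$ indices }i\}.
\]
Let $\rho_j=2^j\max(\sigma,r)$, let $\cN_j$ be a maximal $\rho_j$-separated subset of $G$, and let $J\ge1$ be minimal with $\rho_J\ge\Lambda$. Let $\hat R$ be the least number of the form $2^j\sigma$ that is at least $\beta(D(0)+\sigma)$. Choose $\hat f_J$ minimizing $D$ over $\mathcal V_{\hat R}$ up to an error $\sigma$. For $j=J-1,\dots,0$, let $\hat f_j$ minimize $D$ over $\cN_j\cap B_2(\hat f_{j+1},(2A_0+1)\rho_j)$. If $Ar_K>\sigma$, the estimator is $\hat f_0$. Otherwise we continue.

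\paragraph{Tests} For $f,g\in G$, write $m=(f+g)/2$ and $h=(f-g)/2$. Define the soft-thresholded residual
\[
\psi(x,y)=\operatorname{sign}(y-m(x))\,\big(|y-m(x)|-w(x)\big)_+,\qquad w(x)=(|h(x)|-\sigma)_+ .
\]
It is symmetric in $f$ and $g$. The \emph{score} of an observation is the linear functional $V_i:t\mapsto\psi(X_i,Y_i)\,t(X_i)$. Let $\Theta(f,g)$ be the set of vectors $\mu+v\in\bar E$ such that, for some $f^\circ\in G\cap B_2(f,r)$,
\begin{equation}\label{eq:Theta}
\nn\mu\le b,\qquad\sup_{t\in F}\inr{\mu,t-f^\circ}\le0,\qquad\nn v\le3\kappa^2\nn h,\qquad\inr{v,h}\ge\gamma\nn h^2 .
\end{equation}
Take a Gaussian test between $\Theta(f,g)$ and $\Theta(g,f)$ with noise $\nu$, from Lemma~\ref{lem:width} or~\ref{lem:simul}. Apply the rule of Lemma~\ref{lem:robust} to the scores restricted to $E_0$, with $\tau=3\kappa\sigma$ and $M=\lceil16\kappa^2Nr_K^2/\sigma^2\rceil$. The winner is $f$ if the rule selects $\Theta(f,g)$, and $g$ otherwise.

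\paragraph{Selection} Let $\cN$ be a maximal $r$-separated subset of $G$. In $\cN\cap B_2(\hat f_0,(A_0+1)\sigma)$, run one test for each pair at distance at least $2Ar_K$. The estimator $\hat f$ is a champion.

\subsection{The sparsity equation}
Let $\norm\cdot$ be a regularization norm on $E$, and put
\begin{gather*}
G(\rho,r)=\{f\in F:\ \norm g>\norm f\text{ for all }g\in F\cap B_2(f,r)\text{ with }\norm{g-f}=\rho\},\\
\mathcal W(\rho,r)=\sup_{f\in F}\ell^*\big(\{g\in F\cap B_2(f,r):\norm{g-f}\le\rho\}\big).
\end{gather*}
If the sparsity equation of \cite{LM,LL} holds at $f^*$ for the radii $\rho$ and $r$, then $\norm g-\norm{f^*}\ge7\rho/10$ for all $g$ as in the first line. In particular, $f^*\in G(\rho,r)$.

\section{Main results}\label{sec:results}

\subsection{Performances of the estimators}

\begin{Theorem}\label{thm:main}
Let $F$ be convex and complete. Let $n\ge1$, $r\ge\sigma/\sqrt n$ and $a\in(0,1]$. Suppose that some estimator $\tilde f$, based on $n$ uncorrupted i.i.d.\ observations, satisfies
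\begin{equation}\label{eq:gauss}
\bP\big(\nn{\tilde f-f^*}>r\big)\le\tfrac14\exp\big(-an\min(1,r^2/\sigma^2)\big)
\end{equation}
for every law of the Gaussian model. Then, for all $N\ge C(\kappa)n$ and $K\in[1,c_0N]$, there is an estimator that is
\[
\Big(C(\kappa,a)\max\big(r,\sigma\sqrt{K/N}\big),\,K\Big)\text{-accurate on }F .
\]
\end{Theorem}

The confidence level in \eqref{eq:gauss} is the one at which \cite{LuM,LL,BM} work, and the choice $K=c_0N\min(1,r^2/\sigma^2)$ returns a guarantee of the same form. Conversely, Gaussian laws satisfy Assumptions~\ref{A1}--\ref{A3}, so any guarantee of this form under those assumptions implies \eqref{eq:gauss}. The best accuracy at this confidence is therefore the same in the two models, up to constant factors in $r$ and $N$, for every $F$, $\sigma$ and $b$.

The next result is explicit and allows prior information.

\begin{Theorem}\label{thm:explicit}
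Let $r\ge\sigma/\sqrt N$. Let $G=F$, or let $G\subset F$ be tame at scale $r$. Suppose that
\begin{gather}
H(G,r)\le N\min(c_0,r^2/\sigma^2),\label{eq:ent}\\
\sigma\,\omega(G,r)\le\sqrt N\,r^2 .\label{eq:width}
\end{gather}
Then, for every $K\in[1,c_0N]$, there is a $(Cr_K,K)$-accurate estimator on $G$. Condition \eqref{eq:width} holds automatically if $b\le r$.
\end{Theorem}

By Sudakov's inequality, both conditions hold for $G=F$ under the width condition of \cite{BM}, with a suitable constant. For known $\sigma$, their estimation bound thus holds with outliers, without fourth moments and without their global entropy condition. For $b=0$ we get the rate of \cite{LN}, with Assumption~\ref{A1} in place of their Bernstein condition. Neither of these two conditions implies the other.

\begin{Corollary}\label{cor:reg}
Let $r\ge\sigma/\sqrt N$, $\mathcal W(\rho,r)\le c\sqrt N\,r\min(1,r/\sigma)$ and $1\le K\le N\min(c_0,r^2/\sigma^2)$. There is an estimator with the following property. If Assumptions~\ref{A1}--\ref{A3} hold, $K_o\le K$, $f^*\in G(\rho,r)$ and $\nn{f^*}\le r\exp(e^{c_0N})$, then with probability at least $1-e^{-K}$,
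\[
\norm{\hat f-f^*}\le C\rho\qquad\text{and}\qquad\nn{\hat f-f^*}\le Cr .
\]
\end{Corollary}

\paragraph{Example: a polynomial gain over widths} Let $\sigma=1$, $b=\kappa$, $\eps=n^{-1/4}$ and
\[
F=\{(x,y)\in\R\times\R^n:\ 0\le x\le\eps,\ \nn y\le\eps x\}.
\]
This cone contains an $n$-dimensional ball of radius $\eps^2$, whose width is of order one. When $N$ is of order $n$, the fixed points of \cite{BM}, and those of \cite{LL} for Gaussian data, are therefore at least of order $N^{-1/4}$. This is the order of the diameter of $F$. Theorem~\ref{thm:main} gives $N^{-1/2}$, as we now check.

In the Gaussian model, let $\Sigma$ be the covariance of $X$, and let $\theta=(\theta_0,\theta')=\E YX$, which has bounded norm. The oracle $f^*=(x^*,y^*)$ minimizes the linear form $\inr{\Sigma f^*-\theta,\cdot}$ over $F$. Minimizing first in $y$, we see that $x^*$ minimizes over $[0,\eps]$ a linear function of slope $\Sigma_{00}x^*-\theta_0-\eps\nn{\theta'}+O(\eps^2)$. So $x^*$ is within $O(\eps^2)$ of the projection of $(\theta_0+\eps\nn{\theta'})/\Sigma_{00}$ on $[0,\eps]$, and $\nn{y^*}\le\eps^2$.

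Empirical means estimate $\theta_0$ and $\Sigma_{00}$ within $O(\eps^2)$. The inner product of two half-sample estimates of $\theta'$ has mean $\nn{\theta'}^2$ and variance $O(1/n)$, so $\nn{\theta'}$ can be estimated within $O(\eps)$. The total error is $O(n^{-1/2})$ with probability $0.95$. This is \eqref{eq:gauss} with an absolute constant $a$.

\subsection{Optimality}

\begin{Theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Let the design be i.i.d.\ with any law satisfying Assumption~\ref{A1}, and let $Y=f^*(X)+\sigma\xi$ with $\xi$ independent of $X$. If an estimator has error at most $r$ with probability at least $3/4$ for every $f^*\in F$, then
\[
H(F,10r)\le1+67\kappa^2N\min(1,r^2/\sigma^2).
\]
\item[(ii)] Let $K\in[N/2]$ be an integer, let $f,g\in F$, and put $u=\frac12\min(\sigma\sqrt{K/N},\nn{f-g})$. Consider i.i.d.\ laws with standard Gaussian design that satisfy Assumptions~\ref{A1}--\ref{A3} with $b=0$. For some such law, any given estimator has error at least $u$ with probability at least $1/4$ if $K_o=K$. If $K_o=0$, the same holds with probability at least $e^{-2K}/4$.
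\end{enumerate}
\end{Theorem}

Thus, when $b\le r$, condition \eqref{eq:ent} is necessary and sufficient up to constants, at every noise level and already at constant confidence. The part of (i) with $r^2/\sigma^2$ is the usual Fano bound, and (ii) is a standard two-point argument. The other part of (i) uses a self-similar prior, in the spirit of information dimension \cite{WV}.

\begin{Theorem}\label{thm:metric}
For all $\eps\in(0,1/2)$ and $N\ge1$, there are $d$ and laws $P^1,\dots,P^d$ on $\R^d\times\R$ such that the following hold for $F=\{\inr{\cdot,t}:\norm t_1\le1\}$.
\begin{enumerate}
\item[(i)] Under each $P^j$ we have $\zeta=0$, and $\norm h_{L^4}\le3^{1/4}\norm h_{L^2}$ for every linear $h$.
\item[(ii)] The Gaussian mean width of $F$ in $L^2_{P^j}$ is at most $1+C\eps\sqrt{N\log(1/\eps)}$, with $C$ absolute.
\item[(iii)] For every estimator based on $N$ uncorrupted observations, with values in $F$ or not, there is $j$ such that $\norm{\hat f-f^*}_{L^2_{P^j}}>1/2$ with probability at least $9/10$ under $P^j$.
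\end{enumerate}
\end{Theorem}

If the norm of $L^2_{P^j}$ were known, Theorem~\ref{thm:explicit} would give an error of order $N^{-1/2}+\eps\sqrt{\log(1/\eps)}$, which is arbitrarily small. So the metric cannot be withheld, here or in \cite{BM}. The construction combines the mechanism of \cite{DKRZ} with spiky coordinates as in \cite{LM2}.

\begin{Remark}
The results have the following limits. The estimators are not computationally efficient. Unlike \cite{BM}, we take $\sigma$ as known and do not bound the excess risk. Assumptions~\ref{A1} and~\ref{A2} concern all differences of elements of $F$, and the $P_i$ share their oracle exactly, whereas \cite{LL} works on $F-f^*$ and allows some slack. Finally, when $b>r$, we do not compare the two models at confidence levels much lower than that of \eqref{eq:gauss}.
\end{Remark}

\subsection{Adaptation by Lepski's method}\label{sec:lepski}
Since $\nn\cdot$ is known, Lepski's method \cite{Lep} applies directly. We describe it for Theorem~\ref{thm:sparse}. Put $u_s=\sigma\sqrt{K_s/N}$, and let $G_s$ be the set of vectors within $\ell_1$ distance $\sqrt s\,u_s$ of an $s$-sparse vector. Let $\bar s$ be the largest $s\in[d]$ with $K_s\le c_0N$. For $s\le\bar s$, let $\hat t_s$ be the estimator of Theorem~\ref{thm:explicit} for $G=G_s$, $r=u_s$ and $K=K_s$. With $C$ the constant of that theorem, put
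\[
R_s=\{t:\ \nn{t-\hat t_s}\le Cu_s,\ \norm{t-\hat t_s}_1\le(2C+2)\sqrt s\,u_s\}.
\]
The estimator $\hat t$ is a point of $\bigcap_{\hat s\le s\le\bar s}R_s$, where $\hat s$ is the least index for which this intersection is not empty.

\section{Proofs}\label{sec:proofs}

We use three standard facts, for which see \cite{BLM}.
\begin{itemize}
\item Sudakov's inequality: a $u$-separated set $S$ has $\log|S|\le C\ell^*(S)^2/u^2$.
\item Gaussian concentration: an $L$-Lipschitz function of $\xi$ exceeds its mean by $x$ with probability at most $e^{-x^2/(2L^2)}$.
\item The VC inequality: for $N$ independent observations and a class of sets of VC dimension $k$, all empirical frequencies are within $C\sqrt{k/N}+x$ of their means with probability at least $1-e^{-2Nx^2}$.
\end{itemize}

\subsection{The transfer lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Put $\lambda=1/(16n)$, $\mu_i=\E Z_i$ and $U_i=Z_i-\mu_i$. Then $\nn{\mu_i}^2\le\lambda$ and $\operatorname{Cov}(U_i)\preceq\lambda I$. With $Q_S(z)=\prod_{i\notin S}(1+\inr{\mu_i,z})$,
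\[
T_\varphi=\sum_{S\subset[n]}\Big[\prod_{i\in S}\partial_{U_i}\;Q_S(\partial)\Phi\Big](0).
\]
The terms are orthogonal in $L^2$, and $\bigotimes_{i\in S}U_i$ has second moment at most $\lambda^{|S|}I$. Writing $|\cdot|$ for the Hilbert--Schmidt norm of a tensor, we get
\begin{equation}\label{eq:hoeffding}
\E T_\varphi^2\le\sum_S\lambda^{|S|}\,\big|Q_S(\partial)\nabla^{|S|}\Phi(0)\big|^2 .
\end{equation}

Let $\Psi(x)=\E\varphi(x+\xi/\sqrt2)$, so that $\Phi(x)=\E\Psi(x+\xi/\sqrt2)$. Let $z=\sqrt2(\xi+\mathrm i\xi')$, where $\xi'$ is an independent copy of $\xi$, and extend the inner product bilinearly. We have $\E_{\xi'}e^{\inr{y,z}}=\exp(\sqrt2\inr{y,\xi}-\nn y^2)$. The Gaussian shift formula therefore gives
\[
\nabla^k\Phi(x)=\E\big[\nabla^k\Psi(\theta+\xi/\sqrt2)\,e^{\inr{x-\theta,z}}\big].
\]
Apply $Q_S(\partial)$ at $x=0$ and use Cauchy--Schwarz. For $|S|=k$, this gives
\begin{equation}\label{eq:cs}
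\big|Q_S(\partial)\nabla^k\Phi(0)\big|^2\le\E\big|\nabla^k\Psi(\theta+\xi/\sqrt2)\big|^2\cdot\E\big|Q_S(z)e^{-\inr{\theta,z}}\big|^2 .
\end{equation}

Put $\mu_S=\sum_{i\in S}\mu_i$. Since $|1+y|^2\le\exp(2\operatorname{Re}y+|y|^2)$ for complex $y$,
\[
\big|Q_S(z)e^{-\inr{\theta,z}}\big|^2\le\exp\Big(\sum_{i=1}^n|\inr{\mu_i,z}|^2-2\sqrt2\inr{\mu_S,\xi}\Big).
\]
The matrix $B=\sum_i\mu_i\mu_i^\top$ has trace at most $1/16$, so
\[
\E\exp\Big(2\sum_i|\inr{\mu_i,z}|^2\Big)=\det(I-8B)^{-1}\le2 .
\]
Also $\E\exp(-4\sqrt2\inr{\mu_S,\xi})=\exp(16\nn{\mu_S}^2)\le e^{k}$. By Cauchy--Schwarz, the last factor in \eqref{eq:cs} is at most $\sqrt2\,e^{k/2}$.

There are at most $n^k/k!$ sets of size $k$, and $n\lambda\sqrt e\le1/2$. Hence \eqref{eq:hoeffding} yields
\[
\E T_\varphi^2\le\sqrt2\;\E\sum_{k\ge0}\frac{2^{-k}}{k!}\big|\nabla^k\Psi(\theta+\xi/\sqrt2)\big|^2 .
\]
Parseval's identity for Hermite polynomials reads $\sum_k2^{-k}|\nabla^k\Psi(x)|^2/k!=\E\varphi(x+\xi'/\sqrt2)^2$. So the right-hand side equals $\sqrt2\,\E\varphi(\theta+\xi)^2$.
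\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Let $\varphi$ be the Gaussian test and $\nu=8\tau/\sqrt N$. Split $[N]$ into $M$ blocks of size at least $N/(2M)$. A set $S$ of at least $M/2$ blocks contains $n\ge N/4$ indices. On these indices, the vectors $Z_i=V_i/(n\nu)$ satisfy the hypothesis of Lemma~\ref{lem:transfer}, and $\nu\sum_i\E Z_i\in\Theta_j$. Let $T_S$ be the statistic $T_{\varphi(\nu\cdot)}$ computed from them.

If $j=0$, then $\E T_S^2\le\sqrt2\,\eps$, so $\bP(T_S\ge1/2)\le6\eps$. If $j=1$, the same argument for $1-\varphi$ gives $\bP(T_S<1/2)\le6\eps$. With probability at least $1-6\cdot2^M\eps$, all the $T_S$ are thus on the correct side of $1/2$.

The rule returns $0$ if and only if there is a set $S_0$ of more than $3M/4$ blocks such that $T_S<1/2$ for all $S\subset S_0$ with $|S|\ge M/2$. If $j=0$, the set of unmodified blocks is such an $S_0$. If $j=1$, every candidate $S_0$ contains more than $M/2$ unmodified blocks, and these form a set with $T_S\ge1/2$.
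\end{proof}

\subsection{Localization}

\begin{Lemma}\label{lem:tame}
If $H(F,r)\le\bK$, then $F$ is tame at scale $r$.
\end{Lemma}

\begin{proof}
Let $k=\lfloor\bK/\log2\rfloor+1$. Suppose that $t_1,\dots,t_k\in F$ are each at distance at least $2kr$ from the span of the others. The coordinate functionals of this basis have norm at most $1/(2kr)$. So the convex hull of $0,t_1,\dots,t_k$ contains the $k$-dimensional ball of radius $r$ centered at $\sum_jt_j/(2k)$. Covering it requires at least $2^k>e^{\bK}$ balls of radius $r/2$, which is a contradiction.

Now fix $R$. If $F\cap B_2(0,R)$ spans fewer than $k$ dimensions, we are done. Otherwise choose $t_1,\dots,t_k$ in this set whose parallelepiped has at least half the supremal volume. Some $t_j$ is within $2kr$ of the span $\mathcal V$ of the others. Replacing $t_j$ by any $f\in F\cap B_2(0,R)$ at most doubles the volume, so $f$ is within $4kr$ of $\mathcal V$. Finally, $k-1\le2\bK$ and $4k\le10\bK\le\exp(e^{\bK})$.
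\end{proof}

\begin{Lemma}\label{lem:loc}
Let $c_0$ be small enough. Suppose that $G$ is tame at scale $r$, $H(G,r)\le\bK$ and $K_o\le\bK$. Then $\nn{\hat f_0-f^*}\le A_0\max(\sigma,r)$ with probability at least $1-e^{-2\bK}$.
\end{Lemma}

\begin{proof}
Put $R^*=\max(\nn{f^*},\sigma)$. Consider the following deterministic subspaces:
\begin{itemize}
\item those making up $\mathcal V_R$, for $R=2^j\sigma\in[R^*,6\beta^2R^*]$;
\item the lines spanned by the points of $\cN_j\cap B_2(f^*,(4A_0+1)\rho_j)$, for $j<J$.
\end{itemize}
By \eqref{eq:count} and $J\le1+2e^{\bK}$, there are at most $e^{C\bK}$ of them. When $f$ ranges over one of them and $u\ge0$, the sets $\{(x,y):|y-f(x)|>u\}$ form a class of VC dimension at most $C\bK$. Take $c_0\le p/8$ small enough. By the VC inequality and a union bound, with probability at least $1-e^{-2\bK}$ all these sets have uncorrupted frequencies within $p/8$ of their means. The observed frequencies are then within $p/4$ of these means. We work on this event.

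Let $f$ belong to one of the subspaces, and put $x=\nn{f-f^*}$. By Markov's inequality,
\[
P_i\big(|Y-f(X)|>2(\sigma+\kappa x)/\sqrt p\big)\le p/4 .
\]
By \eqref{eq:sb} and Markov's inequality for $\zeta$,
\[
P_i\big(|Y-f(X)|>x/(2\kappa)-3\sigma/\sqrt p\big)\ge8p/9>3p/4 .
\]
It follows that
\begin{equation}\label{eq:D}
D(f)\le\beta(x+\sigma)\qquad\text{and}\qquad x\le\beta(D(f)+\sigma).
\end{equation}

For $f=0$, this gives $\hat R\in[R^*,6\beta^2R^*]$. So \eqref{eq:D} holds on $\mathcal V_{\hat R}$, which has a point within $\Lambda$ of $f^*$. Hence
\[
\nn{\hat f_J-f^*}\le\beta\big(\beta(\Lambda+\sigma)+2\sigma\big)\le A_0\rho_J .
\]
Suppose that $\nn{\hat f_{j+1}-f^*}\le A_0\rho_{j+1}$. The candidates for $\hat f_j$ then lie in $B_2(f^*,(4A_0+1)\rho_j)$, and one of them is within $\rho_j$ of $f^*$. By \eqref{eq:D}, $\nn{\hat f_j-f^*}\le\beta(\beta(\rho_j+\sigma)+\sigma)\le A_0\rho_j$. The lemma follows by induction.
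\end{proof}

\subsection{From Gaussian tests to estimators}
The product of two functions of $F$ need not have a second moment. The thresholding in $\psi$ removes this difficulty for $h=(f-g)/2$, while keeping the sign of its contribution. The large values of the approximation error $f^*-f$ are treated as additional outliers.

\begin{Lemma}\label{lem:score}
Let $f,g\in G$ satisfy $\nn{f^*-f}\le r$ and $A_1r\le\nn h\le(A_0+1)\sigma$. Put $e=f^*-f$ and $Y_i'=Y_i-e(X_i)\mathbf 1_{|e(X_i)|>\sigma}$. Then the scores $V_i'$ of the pairs $(X_i,Y_i')$ satisfy $\E V_i'(t)^2\le(3\kappa\sigma)^2\nn t^2$ for all $t\in E$. The convex hull of their means is contained in $\Theta(f,g)$.
\end{Lemma}

\begin{proof}
With $e'=e\mathbf 1_{|e|\le\sigma}$, we have $Y'-m=\zeta+e'+h$. Since $|h|-w=\min(|h|,\sigma)$, it follows that $|\psi|\le|\zeta|+2\sigma$. Assumptions~\ref{A1} and~\ref{A2} then give the second moment bound.

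Thresholding changes its argument by at most $w$. So $\psi=\zeta+e'+u$, where $|u-h|\le w$. In particular, $|u|\le2|h|$ and $uh\ge|h|\min(|h|,\sigma)$. Write $\E V_i'=\mu+v$, with $\inr{\mu,t}=P_i\zeta t$ and $\inr{v,t}=P_i(e'+u)t$. By Assumption~\ref{A3}, $\mu$ satisfies \eqref{eq:Theta} with $f^\circ=f^*$. Next, $\nn v\le\kappa^2(r+2\nn h)\le3\kappa^2\nn h$. By \eqref{eq:sb},
\[
\inr{v,h}\ge p\,\frac{\nn h}{2\kappa}\min\Big(\frac{\nn h}{2\kappa},\sigma\Big)-\kappa^2r\nn h\ge2\gamma\nn h^2-\gamma\nn h^2 .
\]
For fixed $f^\circ$, the conditions \eqref{eq:Theta} are convex in $(\mu,v)$.
\end{proof}

\begin{Proposition}\label{prop:engine}
Let $r\ge\sigma/\sqrt N$, and let $G$ be tame at scale $r$ and satisfy \eqref{eq:ent}. Let $\alpha>0$. Suppose that, for all $f,g\in G$ with $A_1r\le\nn h\le(A_0+1)\sigma$, there is a Gaussian test between $\Theta(f,g)$ and $\Theta(g,f)$ with noise $\nu$ and error $3\exp(-\alpha\nn h^2/\nu^2)$. If $A=A(\kappa,\alpha)$ is large enough, then the estimator of Section~\ref{sec:estimators} is $(C(\kappa,\alpha)r_K,K)$-accurate on $G$.
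\end{Proposition}

\begin{proof}
If $Ar_K>\sigma$, then Lemma~\ref{lem:loc} gives an error at most $A_0Ar_K$. Assume that $Ar_K\le\sigma$. Put $k=Nr^2/\sigma^2\ge1$ and $k'=Nr_K^2/\sigma^2=\max(k,K)$. Then $M\le17\kappa^2k'\le N$.

Fix $f_0\in\cN$ within $r$ of $f^*$, and put $e=f^*-f_0$. The number of indices with $|e(X_i)|>\sigma$ has mean at most $\kappa^2k'$. By Chernoff's bound, it is less than $3\kappa^2k'$ with probability at least $1-e^{-\kappa^2k'}$. The observed data then differ from $(X_i,Y_i')_i$ in fewer than $3\kappa^2k'+K\le M/4$ positions.

Consider the points $g\in\cN$ for which $h=(f_0-g)/2$ satisfies $Ar_K\le\nn h\le(A_0+1)\sigma$. By \eqref{eq:count} and \eqref{eq:ent}, at most $e^{(j+3)k}$ of them have $2^jr\le\nn h<2^{j+1}r$. By Lemmas~\ref{lem:robust} and~\ref{lem:score}, $f_0$ beats all of them, outside a further event of probability at most
\[
\sum_{j:\ 2^{j+1}r>Ar_K}18\exp\Big(17\kappa^2k'+(j+3)k-\frac{\alpha4^jk}{576\kappa^2}\Big).
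\]
In this range, $4^jk>A^2k'/4$ and $2^j>A/2$. For $A$ large, the sum is therefore at most $e^{-2k'}$.

Intersect these events with that of Lemma~\ref{lem:loc}. Then $f_0$ lies in $B_2(\hat f_0,(A_0+1)\sigma)$, and it is a champion. So $\nn{\hat f-f^*}\le2Ar_K+r$. The total failure probability is at most $2e^{-2K}+e^{-9K}\le e^{-K}$.
\end{proof}

\subsection{Two constructions of Gaussian tests}
In this subsection we observe $W=\theta+\nu\xi$.

\begin{Lemma}\label{lem:width}
Let $f,g\in G$ with $\nn h\ge A_1r$. Suppose that \eqref{eq:width} holds, or that $\nn h\ge b$. Then there is a Gaussian test between $\Theta(f,g)$ and $\Theta(g,f)$ with noise $\nu$ and error $\exp(-\gamma^2\nn h^2/(128\nu^2))$.
\end{Lemma}

\begin{proof}
Under \eqref{eq:width}, let $S_f$ be a finite $(r^2/b)$-net of $G\cap B_2(f,r)$ with $\ell^*(S_f)\le2\sqrt Nr^2/\sigma$. If instead $\nn h\ge b$, let $S_f=\{f\}$. Define $S_g$ in the same way. Decide for $f$ when $\max_{t\in S_f}\inr{W,t}>\max_{t\in S_g}\inr{W,t}$.

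Let $\theta=\mu+v\in\Theta(f,g)$. In both cases, some $t_0\in S_f$ satisfies $\inr{\mu,t_0-f^\circ}\ge-r\nn h$. For $t\in S_g$, \eqref{eq:Theta} gives
\[
\inr{\theta,t_0-t}\ge-r\nn h+2\gamma\nn h^2-6\kappa^2r\nn h\ge\gamma\nn h^2 .
\]
An error or a tie therefore requires $\nu\max_{t\in S_g}\inr{\xi,t-t_0}\ge\gamma\nn h^2$. The left-hand side has mean at most $48\kappa r^2\le\gamma\nn h^2/2$, and it is $4\nu\nn h$-Lipschitz in $\xi$. Gaussian concentration gives the bound. The case $\theta\in\Theta(g,f)$ is symmetric.
\end{proof}

\begin{Lemma}\label{lem:simul}
Let $G=F$ be complete, $r\le\sigma$ and $n\le N$, and suppose that \eqref{eq:gauss} holds. Let $f,g\in F$ with $A_1r\le\nn h\le b$. Then there is a Gaussian test between $\Theta(f,g)$ and $\Theta(g,f)$ with noise $\nu$ and error $3\exp(-a\gamma^2\nn h^2/(1024\nu^2))$.
\end{Lemma}

\begin{proof}
We use $W$ to simulate a regression whose oracle is one projected gradient step away from $m$. Put $\eta=8r/(\gamma\nn h)$, so that $\eta\le\gamma/(9\kappa^4)$. Let $\theta\in\Theta(f,g)\cup\Theta(g,f)$ and $u=\eta\theta/\sigma$. Then $\nn\theta\le4\kappa^2b\le4\kappa^3\sigma$, and so $\nn u\le1/2$.

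\smallskip\noindent\emph{Step 1: an auxiliary law.}
Let $\chi$ be a standard Gaussian variable and $\Gamma$ an independent standard Gaussian sequence. Let $P_\theta$ be the law of
\[
X=\chi u+\Gamma,\qquad Y=m(X)+\sigma\chi .
\]
The covariance of $X$ is $I+u\otimes u$. The risk of $m+q$ is $\sigma^2-2\eta\inr{\theta,q}+\nn q^2+\inr{u,q}^2$. From now on, let $m+q$ be its minimizer over $F$. Comparison with $m\in F$ gives $\E\zeta^2\le\sigma^2$ and $\nn q^2\le2\eta\inr{\theta,q}$. Hence $\nn q\le2\eta\nn\theta$ and $0\le\inr{u,q}\le\sigma/2$. Moreover,
\[
\E\zeta X=\eta'\theta-q,\qquad\text{where }\eta'=\eta\big(1-\inr{u,q}/\sigma\big)\in[\eta/2,\eta].
\]
This vector has norm at most $3\eta\nn\theta\le b$. So $P_\theta$ belongs to the Gaussian model.

\smallskip\noindent\emph{Step 2: its oracle determines the hypothesis.}
Let $\theta=\mu+v\in\Theta(f,g)$, and write $f^\circ=m+h+e$ with $\nn e\le r$. The optimality of $m+q$ gives $\inr{\eta'\theta-q,h+e-q}\le0$. By \eqref{eq:Theta}, $\inr{\mu,h+e-q}\ge0$. Therefore $\inr{\eta'v-q,h+e-q}\le0$. Expanding and completing the square in $q$, we get
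\begin{align*}
\inr{q,h}&\ge\eta'\inr{v,h+e}+\nn q^2-\inr{q,\eta'v+e}\ \ge\ \eta'\inr{v,h}-\tfrac14\nn{\eta'v-e}^2\\
&\ge\eta'\gamma\nn h^2-\tfrac92\eta'^2\kappa^4\nn h^2-\tfrac12r^2\ \ge\ \tfrac14\eta\gamma\nn h^2-\tfrac12r^2\ >\ r\nn h .
\end{align*}
By symmetry, $\inr{q,h}<-r\nn h$ if $\theta\in\Theta(g,f)$. So, given $n$ draws from $P_\theta$, the sign of $\inr{\tilde f-m,h}$ identifies the hypothesis, except with probability $\frac14e^{-anr^2/\sigma^2}$.

\smallskip\noindent\emph{Step 3: simulation.}
Put $x=\sigma^2/(\eta\nu)^2$. The choice of $A_1$ ensures that $x\ge4N\ge4n$. So $L=\lfloor x/(4n)\rfloor$ is at least $x/(8n)$. Draw a standard Gaussian vector $\chi\in\R^{Ln}$. We have $\bP(\nn\chi^2>x)\le2^{Ln/2}e^{-x/4}\le e^{-x/8}$. If $\nn\chi^2\le x$, put
\[
X_j=(\eta/\sigma)\chi_jW+\Gamma_j',\qquad Y_j=m(X_j)+\sigma\chi_j,\qquad j\in[Ln].
\]
Here, independently for each coordinate $l$, the vector $(\Gamma_j'^{\,l})_j$ is centered Gaussian with covariance $I-\chi\chi^\top/x$. Then $X_j=\chi_ju+(\chi_j\xi/\sqrt x+\Gamma_j')$. Given $\chi$, the terms in parentheses are independent standard Gaussian sequences. Outside an event of probability $e^{-x/8}$, we have thus simulated $Ln$ independent draws from $P_\theta$.

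Split them into $L$ batches, apply Step~2 to each batch, and take a majority vote. The error is at most
\[
e^{-x/8}+2^L\big(\tfrac14e^{-anr^2/\sigma^2}\big)^{L/2}\le2\exp\Big(-\frac{axr^2}{16\sigma^2}\Big)=2\exp\Big(-\frac{a\gamma^2\nn h^2}{1024\nu^2}\Big).
\]
Averaging over the auxiliary randomness gives a test $\varphi(W)\in[0,1]$.

If $E$ is infinite-dimensional, let $\varphi_l$ be the conditional expectation of $\varphi$ given the first $l$ coordinates, under $\theta=0$. Then $\varphi_l\to\varphi$ in $L^2$ under $\theta=0$. By the Cameron--Martin formula and Cauchy--Schwarz,
\[
|\E_\theta(\varphi-\varphi_l)|\le e^{\nn\theta^2/(2\nu^2)}\big(\E_0(\varphi-\varphi_l)^2\big)^{1/2}.
\]
Both hypotheses are bounded sets, so $\varphi_l$ has the stated error for large $l$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Maximal separated sets are coverings, and $F$ is stable under contraction towards any of its points. It is therefore enough to bound the size $Q$ of a finite $5r$-separated set $\{t_1,\dots,t_Q\}\subset F\cap B_2(f,10r)$, for $f\in F$. Let $J_0,J_1,\dots$ be independent and uniform on $[Q]$, and put
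\[
T=\frac9{10}\sum_{l\ge0}10^{-l}t_{J_l}=\frac9{10}t_{J_0}+\frac1{10}T' .
\]
Then $T\in F\cap B_2(f,10r)$, and $T'$ is a copy of $T$ that is independent of $J_0$. Take $f^*=T$. The points $0.9\,t_j+0.1f$ are $4.5r$-separated, and $T$ is within $r$ of the one with index $J_0$. So the estimator recovers $J_0$ with probability at least $3/4$. Fano's inequality gives $\frac34\log Q\le\mathcal I+\log2$, where $\mathcal I$ is the mutual information between $J_0$ and $(Y_i)$ given $(X_i)$.

Comparison with the law for $f^*=f$ gives $\mathcal I\le50\kappa^2Nr^2/\sigma^2$. For a second bound, fix the design, put $Z=(T(X_i))_{i\in[N]}$, and let $\mathsf h$ denote differential entropy. The information is
\[
\mathsf h(Z+\sigma\xi)-\mathsf h(Z/10+\sigma\xi)=N\log10+\mathsf h(Z+\sigma\xi)-\mathsf h(Z+10\sigma\xi)\le N\log10,
\]
because adding independent noise does not decrease entropy. The two bounds give (i).

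(ii) Moving $g$ towards $f$, assume that $\nn{g-f}=2u$. Put $\eps=K/N$, and let $B$ be an independent Bernoulli variable of mean $\eps$. Compare the two laws
\[
Y=f(X)\qquad\text{and}\qquad Y=f(X)+B(g-f)(X)/\eps .
\]
The second has oracle $g$ and noise $\zeta=(B/\eps-1)(g-f)(X)$. This noise is centered given $X$, with $\E\zeta^2\le\sigma^2$ and $\E\zeta^2t(X)^2\le3\sigma^2\nn t^2$. All the $B_i$ vanish with probability at least $e^{-2K}$. With probability at least $1/2$, at most $K$ of them are nonzero, and the adversary can reset these. On either event, the observed sample follows the first law. An estimator that has error less than $u$ with probability at least $3/4$ under the first law therefore fails under the second, with probability at least $\frac34e^{-2K}$ or $\frac38$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $\pi=(\eps^4/2)^N$ and $d=1+\lceil200/(\pi\eps^4)\rceil$. Under a reference law $Q$, let the coordinates $X^l$ be independent and symmetric, with $|X^l|=1$ with probability $\eps^4$ and $|X^l|=\eps$ otherwise. Under $P^j$, let $X$ have law $Q$ conditioned on $|X^j|=1$, and let $Y=X^j$.

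For $l\ne j$, we have $\eps^2\le\E(X^l)^2\le2\eps^2$ and $\E(X^l)^4\le2\eps^4$. All coordinates thus have kurtosis at most $2$, which gives (i). The width of $F$ is at most $1+2\eps\sqrt{\log(2d)}$, which gives (ii).

For (iii), draw $j$ uniformly in $[d]$. Let $S$ be the set of $l$ such that $X_i^l=Y_i$ for all $i\in[N]$. The likelihood of the sample is the same for all $j\in S$ and vanishes for other $j$. So the posterior law of $j$ is uniform on $S$. The variable $|S|-1$ is binomial with parameters $d-1$ and $\pi$. By Chebyshev's inequality, $|S|\ge100/\eps^4$ with probability at least $0.98$.

Let $f$ be any function, and let $\bar f$ be its truncation to $[-1,1]$. If $\norm{f-X^j}_{L^2_{P^j}}\le1/2$, then $P^j\bar fX^j\ge1/2$. This means that $Q\bar f\chi_j\ge\eps^2/2$, where $\chi_j=\eps^{-2}X^j\mathbf 1_{|X^j|=1}$. The $\chi_j$ are orthonormal in $L^2_Q$. By Bessel's inequality, this happens for at most $4/\eps^4$ indices $j$. So any estimator succeeds with probability at most $0.02+0.04$.
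\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $G=F$, then $G$ is tame by Lemma~\ref{lem:tame}. Apply Proposition~\ref{prop:engine} with the tests of Lemma~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Gaussian model contains the laws of Theorem~\ref{thm:lower}(i) with standard Gaussian design. Since $r\ge\sigma/\sqrt n$, we get
\[
H(F,10r)\le68\kappa^2n\min(1,r^2/\sigma^2).
\]
For $N\ge68\kappa^2n/c_0$, condition \eqref{eq:ent} thus holds at scale $10r$, and $F$ is tame at this scale by Lemma~\ref{lem:tame}. Hypothesis \eqref{eq:gauss} remains true with $(10r,a/100)$ in place of $(r,a)$. Apply Proposition~\ref{prop:engine} at scale $10r$. Tests are needed only if $10rA_1\le(A_0+1)\sigma$, which implies $10r\le\sigma$. They are given by Lemma~\ref{lem:width} when $\nn h\ge b$, and by Lemma~\ref{lem:simul} otherwise.
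\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Let $G=G(\rho,r)\cap B_2(0,\Lambda)$, which is tame. We claim that
\begin{equation}\label{eq:cone}
\norm{g-f}\le\rho\max(1,\nn{g-f}/r)\qquad\text{for all }f,g\in G .
\end{equation}
Otherwise $g'=f+\rho(g-f)/\norm{g-f}$ belongs to $F\cap B_2(f,r)$, so $\norm{g'}>\norm f$. By convexity of the norm, $\norm g>\norm f$. Exchanging $f$ and $g$ gives a contradiction.

Let $f\in G$ and $u\ge r$. Contract $G\cap B_2(f,u)$ towards $f$ by the factor $r/u$. By \eqref{eq:cone}, we get $\ell^*(G\cap B_2(f,u))\le(u/r)\mathcal W(\rho,r)$. Hence $\omega(G,r)\le\mathcal W(\rho,r)$, and $H(G,r)\le C\mathcal W(\rho,r)^2/r^2$ by Sudakov's inequality. For $c$ small, Theorem~\ref{thm:explicit} applies with $r_K=r$ and gives the bound in $\nn\cdot$. Since $\hat f\in G$, \eqref{eq:cone} gives the bound in $\norm\cdot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
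Assumptions~\ref{A1}--\ref{A3} hold with $F=E=\R^d$, $b=0$ and $\max(\kappa,3)$ in place of $\kappa$. For $t,t'\in G_s$, splitting along the supports of their sparse approximations gives
\begin{equation}\label{eq:l1}
\norm{t-t'}_1\le\sqrt{2s}\,\nn{t-t'}+2\sqrt s\,u_s .
\end{equation}
The set $\{t:\nn t\le1,\ \norm t_1\le4\sqrt s\}$ has width at most $C\sqrt{s\log(ed/s)}$, with $C$ absolute \cite[Lemma~5.3]{LM}. By \eqref{eq:l1} and Sudakov's inequality, $H(G_s,u_s)\le K_s$ if $c_1$ is large enough.

Keep the coordinates of $t\in G_s$ on the support of its sparse approximation, together with the $s$ largest other ones. What remains has Euclidean norm at most $u_s$. So $G_s$ is within $u_s$ of a union of at most $e^{K_s}$ subspaces of dimension at most $2s$, and it is tame for $s\le\bar s$.

Now let $s$ be as in the statement. The sets $G_{s'}$ increase with $s'$, and $K_{s'+1}\ge K_{s'}+1$. By Theorem~\ref{thm:explicit} and \eqref{eq:l1}, with probability at least $1-2e^{-K_s}$ we have $t^*\in R_{s'}$ for all $s'\in[s,\bar s]$. Then $\hat s\le s$, so both $\hat t$ and $t^*$ lie in $R_s$. This proves the bound for $q=1$ and $q=2$. H\"older's inequality gives the intermediate values.
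\end{proof}

\end{document}
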